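\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Hdiv}{H^m_{\mathrm{div}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Essential spectral radius in the Rayleigh-Taylor problem]{On the essential spectral radius in the Rayleigh-Taylor problem with shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shvydkoy's formula for the essential spectral radius of the inhomogeneous Euler equations linearized at a stratified shear flow. A bounded change of unknowns turns the shear into a friction term, which absorbs the buoyancy away from the critical points of the velocity profile. The growth of short waves is then controlled by one energy inequality. The argument covers $L^2$ and the Sobolev spaces together, and uses neither pseudo-differential calculus nor the theory of cocycles.
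\end{abstract}

\maketitle

\section{Introduction}
An ideal incompressible fluid of variable density, placed in the strip $\T\times\R$ under gravity $g>0$, admits steady states with an arbitrary shear velocity $\langle U(y),0\rangle$ and an arbitrary density $\rho(y)$. Small perturbations $v$ of the velocity and $r$ of the density obey
\begin{equation}\label{e:lin}
\begin{split}
\rho\,(v_t+Uv_x+U'v_2\,e_1)+\nabla q&=-g r\,e_2,\\
r_t+Ur_x+\rho' v_2&=0,\\
\nabla\cdot v&=0.
\end{split}
\end{equation}
We write $G_t$ for the solution operator of \eqref{e:lin}. Layers in which $\rho'>0$ are the source of the Rayleigh-Taylor instability. For a fluid at rest, Hwang and Guo \cite{HG} found that the square of the maximal growth rate is $\sup g\rho'/\rho$. Shvydkoy \cite{S} discovered that in a moving fluid only the critical points of $U$ contribute to the essential spectral radius:
\begin{equation}\label{e:ress}
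r_{\ess}(G_t,H^m)=e^{|t|\mu},
\end{equation}
where
\begin{equation}\label{e:mu}
\mu=\sup_{y:\ U'(y)=0,\ \rho'(y)>0}\sqrt{\frac{g\rho'(y)}{\rho(y)}},\qquad \sup\emptyset=0.
\end{equation}
Lin, Wang and Zeng \cite{LWZ} have recently used the results of \cite{S} to obtain unstable manifolds of stratified shear flows.

The proof in \cite{S}, the only one known to us, belongs to the geometric optics tradition of \cite{V,S-ess}. It develops boundedness and compactness criteria for pseudo-differential operators on $\T^d\times\R^{n-d}$, and uses them to construct $G_t$ modulo compact operators. The essential norm of $G_t$ is then compared with the norm of a cocycle, whose Lyapunov exponent is found from the asymptotics of a second order ODE.

The purpose of this note is to derive \eqref{e:ress} from an energy estimate, see Theorem~\ref{t:main}. On the $k$-th Fourier mode in $x$, let $D=-ik^{-1}\p_y$ and $R=(1+iD)^{-1}$. In suitable unknowns $Z$, for any $\gamma>\mu$, and up to errors of order $1/|k|$, one has
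\[
\frac12\frac{d}{dt}\|Z\|^2\le\gamma\|Z\|^2+M\|U'RZ\|\,\|Z\|.
\]
Multiplying $Z$ by the bounded operator $\exp(KU'\arctan D)$ adds the term $-K\|U'RZ\|^2$ to the right hand side. Since $K$ is at our disposal, short waves grow at a rate not exceeding $\gamma$ plus an arbitrarily small number. The finitely many remaining modes grow polynomially modulo compact operators. The lower bound comes from a wave packet, as in \cite{S}.

The arctangent multiplier is a version of Alinhac's ghost weight \cite{A}. It was applied to monotone shears by Zillinger \cite{Z}, and, together with a symmetrization, to stably stratified flows near Couette by Bianchini, Coti Zelati and Dolce \cite{BCD}. Its time-independent singular integral form appears in Bedrossian, He, Iyer and Wang \cite{BHIW}. See also \cite{GNRS} for positive commutators in shear flows. Conjugation by the exponential of an escape function is likewise a standard device. Our observation is that, with the factor $KU'$ in the exponent, the weight requires no monotonicity or smallness and yields exactly the number \eqref{e:mu}. The construction of unstable eigenvalues in \cite{S} is a separate result, which we do not revisit.

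\section{Commutator calculus on the line}

In this section $n\ge1$ is an integer and $U$ is a real function with $U'\in W^{n,\infty}(\R)$. For $k\in\Z\setminus\{0\}$ we put
\[
h=1/k,\qquad D=-ih\p_y,\qquad J=1+iD=1+h\p_y,\qquad R=J^{-1},\qquad T=-ikU.
\]
Functions are identified with multiplication operators, and $\|\cdot\|$ is the norm of $L^2(\R)$. We equip $H^s=H^s(\R)$ with the norm $\|(1+D^2)^{s/2}u\|$, so that $J$ and $J^*=1-iD$ are unitary from $H^{s+1}$ to $H^s$. The word \emph{uniformly} always refers to $k$. We write
\[
A\equiv B\quad\text{if}\quad \|A-B\|_{L^2\to L^2}\le C|h|\ \text{ with $C$ independent of $k$}.
\]

By the Leibniz rule, duality and interpolation, any $f\in W^{n,\infty}$ is uniformly bounded on $H^s$ for $|s|\le n$. For the same reason $e^{tT}=e^{-ikUt}$ satisfies, uniformly,
\begin{equation}\label{e:transport}
\|e^{tT}\|_{H^s\to H^s}\le C(1+|t|)^{n+1},\qquad |s|\le n+1.
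\end{equation}
It is a $C_0$-group on these spaces, generated by $T$ with the maximal domain $\{u\in H^s: Uu\in H^s\}$. On $L^2$ the operator $T$ is skew-adjoint.

\subsection{Change of the Sobolev index}

\begin{lemma}\label{l:index}
For $f\in W^{n,\infty}$ and integer $j$ we have
\[
J^jfJ^{-j}\equiv f\quad(|j|\le n),\qquad\quad J^jTJ^{-j}\equiv T-ijU'R\quad(-n\le j\le n+1).
\]
\end{lemma}
\begin{proof}
The first relation follows from the Leibniz formulas, valid for $0\le j\le n$,
\[
J^jfJ^{-j}=\sum_{l=0}^j\binom jl h^lf^{(l)}R^l,\qquad J^{-j}fJ^{j}=\sum_{l=0}^j\binom jl(-h)^lR^lf^{(l)}.
\]
Next, $[J,T]=-iU'$, and so for $|j|\le n$
\[
J^{j+1}TJ^{-j-1}-J^jTJ^{-j}=-i(J^jU'J^{-j})R\equiv-iU'R.
\]
Summation in $j$ gives the second relation. The identities used hold in the sense of distributions, so $J^j$ maps the domain of $T$ in $H^j$ onto its domain in $L^2$.
\end{proof}

\subsection{The weight}
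Let $\Theta=\arctan D$. This is a Fourier multiplier of norm $\pi/2$.

\begin{lemma}\label{l:comm}
If $f\in W^{1,\infty}$, then $[R,f]\equiv[R^*,f]\equiv[\Theta,f]\equiv0$. Moreover, $\Theta$ preserves the domain of $T$ in $L^2$, and $[\Theta,T]\equiv-U'R^*R$.
\end{lemma}
\begin{proof}
We have $[R,f]=-hRf'R$, and the claim for $R^*$ follows by taking adjoints. Recall that
\[
\arctan\xi=\int_0^\infty e^{-s}\,\frac{\sin s\xi}{s}\,ds,\qquad \frac1{1+\xi^2}=\frac12\int_\R e^{-|s|}e^{is\xi}\,ds,
\]
and that $e^{isD}u(y)=u(y+hs)$. Hence, for Lipschitz $f$ and $u\in C_c^\infty$,
\[
[\Theta,f]u(y)=\frac1{2i}\int_\R e^{-|s|}\,\frac{f(y+hs)-f(y)}{s}\,u(y+hs)\,ds.
\]
Minkowski's inequality gives $\|[\Theta,f]u\|\le|h|\,\|f'\|_\infty\|u\|$. For $f=-ikU$ the difference quotient equals $-iU'(y)$ with an error of at most $|hs|\,\|U''\|_\infty$. Therefore $[\Theta,T]\equiv-U'(1+D^2)^{-1}=-U'R^*R$ on $C_c^\infty$, which is a core for $T$.
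\end{proof}

\begin{lemma}\label{l:friction}
Let $A$ be a square matrix whose entries are fixed finite sums of products of $R$, $R^*$ and $k$-independent functions in $W^{1,\infty}$. Fix $K>0$ and let $S=KU'\Theta$. Then $e^{\pm S}$ are uniformly bounded on $L^2$, and
\[
e^S(T+A)e^{-S}\equiv T+A-K(U'R)^*(U'R).
\]
\end{lemma}
\begin{proof}
Clearly $\|S\|\le\frac\pi2K\|U'\|_\infty$. Let $Y=T+A$. By Lemma~\ref{l:comm},
\[
[S,Y]\equiv KU'[\Theta,T]\equiv-K(U'R)^*(U'R),\qquad\text{and hence}\qquad[S,[S,Y]]\equiv0.
\]
The same lemma shows that $S$ is bounded in the graph norm of $T$. So we may apply Taylor's formula to $\tau\mapsto e^{\tau S}Ye^{-\tau S}$ on the domain of $T$:
\[
e^SYe^{-S}=Y+[S,Y]+\int_0^1(1-\tau)\,e^{\tau S}[S,[S,Y]]e^{-\tau S}\,d\tau\equiv Y+[S,Y].\qedhere
\]
\end{proof}

\section{Essential spectrum of the linearized system}

Our assumptions on the steady state are that, for some integer $n\ge1$,
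\begin{equation}\label{e:hyp}
0<\inf\rho\le\sup\rho<\infty,\qquad U',\rho'\in W^{n,\infty}(\R),\qquad U',\rho'\to0\ \text{ as }|y|\to\infty.
\end{equation}
They are compared with those of \cite{S} in Remark~\ref{r:hyp}. As in \cite{S}, the phase space $\Hdiv$ consists of all $(v,r)\in H^m(\T\times\R)$ with $\nabla\cdot v=0$ and zero mean in $x$. Throughout, $m$ is real and $|m|\le n$. We denote by $\|\cdot\|_\cC$ the distance to the compact operators. The essential spectral radius is the spectral radius in the Calkin algebra, that is,
\begin{equation}\label{e:gelfand}
r_\ess(G_t,\Hdiv)=\lim_{j\to\infty}\|G_{jt}\|_\cC^{1/j}.
\end{equation}

\subsection{Elimination of the pressure}
Consider a solution proportional to $e^{ikx}$, $k\neq0$, and let $\phi=v_2$. Incompressibility means that $v_1=-D\phi$. Thus $\Hdiv$ is the orthogonal sum over $k\ne0$ of the spaces
\[
X_m=H^{m+1}\times H^m\ni(\phi,r),
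\]
with the equivalent norm $\big(\sum_k|k|^{2m}\|(\phi_k,r_k)\|_{X_m}^2\big)^{1/2}$. The factors $|k|^{2m}$ do not affect the norm of an operator acting mode by mode.

Put $w=\phi_t-T\phi$. Since $[D,T]=-U'$, the two momentum equations read
\[
ikq=\rho Dw-2\rho U'\phi,\qquad \rho w+D(ikq)=-gr.
\]
The first one defines $q$, and the second becomes $Pw=2D(\rho U'\phi)-gr$, where
\begin{equation}\label{e:P}
P=D\rho D+\rho=\rho(1+D^2)-ih\rho'D=J^*\rho J+h\rho'.
\end{equation}
The inverse $P^{-1}:H^{s-1}\to H^{s+1}$ is uniformly bounded for $|s|\le n$. Indeed, for $s=0$ this is the Lax-Milgram lemma. The second expression in \eqref{e:P} gives $s=1,\dots,n$ by induction, and duality and interpolation give the rest. So the $k$-th mode of \eqref{e:lin} has the generator
\begin{equation}\label{e:L}
L_k=T+\begin{pmatrix}2P^{-1}D\rho U'&-gP^{-1}\\-\rho'&0\end{pmatrix}.
\end{equation}
The matrix here is uniformly bounded on $X_m$. By \eqref{e:transport} and the bounded perturbation theorem \cite[Section III.1]{EN}, the groups $G_t^k=e^{tL_k}$ satisfy, uniformly,
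\begin{equation}\label{e:crude}
\|G_t^k\|_{X_m\to X_m}\le Ce^{C|t|}.
\end{equation}
Hence $G_t=\bigoplus_kG_t^k$ is a $C_0$-group on $\Hdiv$. Conjugation by $\diag(-1,1)$ takes $L_{-k}$ to $-L_k$, so $G_{-t}$ is unitarily equivalent to $G_t$. In the lemmas below we therefore take $t\ge0$.

\subsection{A single mode}

\begin{lemma}\label{l:single}
For each fixed $k$, the quantity $\|G_t^k\|_\cC$, computed on $X_m$, is bounded by a polynomial in $t$.
\end{lemma}
\begin{proof}
Let $F(\phi,r)=(2P^{-1}D(\rho U'\phi),-\rho'\phi)$. The operator $L_k-F$ is triangular with $T$ on the diagonal. By \eqref{e:transport}, its group $E_t$ grows polynomially on every $X_s$, $|s|\le n$. Consequently, so does each term of the norm convergent Dyson series
\[
G_t^k=\sum_{j\ge0}E_t^{(j)},\qquad E_t^{(0)}=E_t,\qquad E_t^{(j+1)}=\int_0^tE_{t-\tau}FE_\tau^{(j)}\,d\tau.
\]
It remains to show that the terms with $j>2n$ are compact. The operator $F$ maps $X_s$ boundedly to $X_{s+1}$ for $-n\le s\le n-1$. It is also compact on $X_0$, because $U'$ and $\rho'$ vanish at infinity and so are compact from $H^1$ to $L^2$ by Rellich's theorem. Any product $E_{t_0}FE_{t_1}\cdots FE_{t_j}$ with $j>2n$ is therefore compact from $X_{-n}$ to $X_n$: the first $n$ factors $F$ lead to $X_0$, the next one is compact there, and the others lead to $X_n$. In particular it is compact on $X_m$. Being an integral of such products, $E_t^{(j)}$ sends weakly null sequences to strongly null ones by dominated convergence.
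\end{proof}

\subsection{Short waves}
We first transfer $L_k$ to $L^2\times L^2$. For integer $m$, the map $I_m=\diag(J^{m+1},J^m)$ is unitary from $X_m$ to $L^2\times L^2$.

\begin{lemma}\label{l:form}
Let $m$ be an integer and $B=i\diag(1-m-2R^*,\,-m)$. Then
\begin{equation}\label{e:form}
I_mL_kI_m^{-1}\equiv T+A_m,\qquad A_m=B\,U'R-\begin{pmatrix}0&R^*g\rho^{-1}\\\rho'R&0\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $Q=J^mR^*PJ^{-m-1}$ has a uniformly bounded inverse on $L^2$. By the last expression in \eqref{e:P} and Lemma~\ref{l:index},
\[
Q=J^m\rho J^{-m}+hR^*(J^m\rho'J^{-m})R\equiv\rho,\qquad\text{so}\qquad Q^{-1}\equiv\rho^{-1}.
\]
Note that $J^{m+1}P^{-1}=Q^{-1}R^*J^m$ and $R^*D=i(1-R^*)$. By Lemmas~\ref{l:index} and~\ref{l:comm}, the three nonzero entries of the matrix in \eqref{e:L} are transformed into
\begin{gather*}
2Q^{-1}R^*D\,(J^m\rho U'J^{-m})R\equiv2i(1-R^*)U'R,\\
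-gQ^{-1}R^*\equiv-R^*g\rho^{-1},\qquad -(J^m\rho'J^{-m})R\equiv-\rho'R.
\end{gather*}
Finally, $I_mTI_m^{-1}\equiv T-i\diag(m+1,m)\,U'R$ by Lemma~\ref{l:index}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l:upper}
For every $\e>0$ there are $k_0$ and $C$ such that
\[
\|G_t^k\|_{X_m\to X_m}\le Ce^{(\mu+3\e)t}\qquad\text{for all }|k|\ge k_0,\ t\ge0.
\]
\end{lemma}
\begin{proof}
By interpolation between $X_{-n}$ and $X_n$ we may assume that $m$ is an integer. Put
\[
\gamma=\mu+\e,\qquad N=g\rho'/\rho,\qquad N_\pm=\max\{\pm N,0\},\qquad \beta=\sqrt{\gamma^2+N_-}.
\]
The functions $N$, $\beta$ and $1/\beta$ belong to $W^{1,\infty}$. The set $\{N\ge\gamma^2\}$ is compact, and by \eqref{e:mu} it contains no zero of $U'$. Hence $N_+\le\gamma^2+\gamma M_0|U'|$ on $\R$ for some $M_0\ge0$, and
\begin{equation}\label{e:pointwise}
0<\beta+\frac N\beta=\frac{\gamma^2+N_+}{\beta}\le2\gamma+M_0|U'|.
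\end{equation}
Let $M=M_0+n+3$, so that $M\ge M_0+\|B\|$, and let $K=M^2/(4\e)$. Define
\[
W=e^{KU'\Theta}\,\diag\Big(1,\frac g{\rho\beta}\Big)\,I_m:\ X_m\to L^2\times L^2.
\]
Both $W$ and $W^{-1}$ are uniformly bounded. Lemmas~\ref{l:form}, \ref{l:comm} and~\ref{l:friction} give
\[
WL_kW^{-1}\equiv T+\widetilde A,\qquad
\widetilde A=B\,U'R-\begin{pmatrix}0&R^*\beta\\(N/\beta)R&0\end{pmatrix}-K(U'R)^*(U'R).
\]
Using \eqref{e:pointwise}, $\|R\|\le1$ and $2\|Z_1\|\|Z_2\|\le\|Z\|^2$, we obtain for any $Z=(Z_1,Z_2)$
\begin{equation}\label{e:energy}
\begin{split}
\re\langle\widetilde AZ,Z\rangle&=\re\langle BU'RZ,Z\rangle-\re\big\langle(\beta+N/\beta)RZ_1,Z_2\big\rangle-K\|U'RZ\|^2\\
&\le\gamma\|Z\|^2+M\|U'RZ\|\,\|Z\|-K\|U'RZ\|^2\\
&\le(\gamma+\e)\|Z\|^2.
\end{split}
\end{equation}
Choose $k_0$ so that $\|WL_kW^{-1}-T-\widetilde A\|\le\e$ for $|k|\ge k_0$. Let $V$ be in the domain of $L_k$ and $Z(t)=WG_t^kV$. Since $T$ is skew-adjoint, $\frac12\frac d{dt}\|Z\|^2\le(\mu+3\e)\|Z\|^2$, and the lemma follows.
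\end{proof}

\begin{lemma}\label{l:lower}
Suppose that $U'(y_0)=0$ and $\rho'(y_0)>0$, and let $\lambda=\sqrt{g\rho'(y_0)/\rho(y_0)}$. Then
\[
\liminf_{k\to+\infty}\|G_t^k\|_{X_m\to X_m}\ge e^{\lambda t}.
\]
\end{lemma}
\begin{proof}
The value at $y_0$ of the matrix $-\bigl(\begin{smallmatrix}0&g/\rho\\\rho'&0\end{smallmatrix}\bigr)$ has the eigenvalue $\lambda$. Let $z$ be a corresponding unit eigenvector, take $\chi\in C_c^\infty(\R)$ with $\|\chi\|=1$, and set
\[
Z_k(y)=k^{1/3}\chi\big(k^{2/3}(y-y_0)\big)z,\qquad V_k=I_n^{-1}Z_k,\qquad\lambda_k=\lambda-ikU(y_0).
\]
Then $\|Z_k\|=1$ and $\|DZ_k\|=O(k^{-1/3})$. So $RZ_k-Z_k$ and $R^*Z_k-Z_k$ tend to zero in $L^2$, as does $(f-f(y_0))Z_k$ for every continuous $f$. Since $U'(y_0)=0$, we also have $k|U-U(y_0)|=O(k^{-1/3})$ on the support of $Z_k$. Thus $(T+A_n-\lambda_k)Z_k\to0$, and \eqref{e:form} gives $\|(L_k-\lambda_k)V_k\|_{X_n}\to0$. By \eqref{e:crude}, the difference
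\[
G_t^kV_k-e^{\lambda_kt}V_k=\int_0^te^{\lambda_k(t-\tau)}G_\tau^k(L_k-\lambda_k)V_k\,d\tau
\]
tends to zero in the norm of $X_n$, and so in the smaller norm of $X_m$. It remains to note that $|e^{\lambda_kt}|=e^{\lambda t}$ and $1\ge\|V_k\|_{X_m}\ge\|V_k\|_{X_{-n}}=\|R^{2n}Z_k\|\to1$.
\end{proof}

We can now put the modes together.

\begin{theorem}\label{t:main}
Assume \eqref{e:hyp}, and let $\mu$ be given by \eqref{e:mu}. Then for all $t\in\R$ and all real $m$ with $|m|\le n$,
\[
r_\ess(G_t,\Hdiv)=e^{|t|\mu}.
\]
In particular, if all derivatives of $U'$ and $\rho'$ are bounded, the formula holds for every $m\in\R$.
\end{theorem}
\begin{proof}
We may assume $t\ge0$. Applying Lemma~\ref{l:upper} for $|k|\ge k_0$ and Lemma~\ref{l:single} to the finitely many other modes, we get $\|G_t\|_\cC\le C_\e e^{(\mu+3\e)t}$ for every $\e>0$, with $C_\e$ independent of $t$.

Unit vectors taken from distinct modes converge weakly to zero, so $\|G_t\|_\cC\ge\limsup_k\|G_t^k\|$. If $\mu>0$, Lemma~\ref{l:lower} now gives $\|G_t\|_\cC\ge e^{\mu t}$. If $\mu=0$, the same bound follows from $1\le\|G_t\|_\cC\|G_{-t}\|_\cC=\|G_t\|_\cC^2$. We insert the two bounds into \eqref{e:gelfand} and let $\e\to0$.
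\end{proof}

\begin{remark}\label{r:hyp}
The standing assumptions of \cite{S} are that $U,\rho\in C^3$, that $U',U'',\rho',\rho''$ vanish at infinity, and that $\rho$ is positive with positive finite limits at $\pm\infty$. They imply \eqref{e:hyp} with $n=1$. So Theorem~\ref{t:main} contains the main theorem of \cite{S}, which is the case $m=0$. The extension to all $m\in\R$ in \cite{S} takes for granted that $G_t$ acts on $\Hdiv$, and the symbols there are treated as having bounded derivatives of every order. This is the setting of the last assertion of Theorem~\ref{t:main}. Smoothness growing with $m$ is needed for the statement to make sense. For example, if $U=0$ and $G_t$ is a $C_0$-group on $\Hdiv$ with $m\ge0$, then the identity $r(t)-r(0)=-\rho'\int_0^t\phi\,d\tau$, for small $t$ and $\phi(0)=1$ on a given interval, forces $\rho'\in H^m_{\mathrm{loc}}$.
\end{remark}

\subsection{The number $\mu$ as a Lyapunov exponent}
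In \cite{S} the exponent in \eqref{e:ress} is first defined as $\lim_{t\to\infty}t^{-1}\log\sup_{y,\xi}\|\mathcal B_t(y,\xi)\|$. Here $\mathcal B_t$ is the solution operator, acting on $(b,r)$ with $b\cdot\xi=0$, of the amplitude system
\[
\dot\xi=-U'\xi_1e_2,\qquad
\dot b=-U'b_2e_1-\frac{gr}\rho e_2+\Big(2U'\xi_1b_2+\frac{gr}\rho\xi_2\Big)\frac\xi{|\xi|^2},\qquad
\dot r=-\rho'b_2,
\]
in which $y$ is a parameter. We did not need this system, but \eqref{e:energy} also shows that its exponent equals \eqref{e:mu}, so both forms of the theorem are recovered.

If $\xi_1=0$, the solutions are constant. Otherwise let $s=\xi_2/\xi_1$ and $Z=((1+is)b_2,r)$. Then $\dot s=-U'$, $|Z|=|(b,r)|$, and $\dot Z=A_0Z$, where $A_0$ is the matrix in \eqref{e:form} with $R$ replaced by the number $(1+is)^{-1}$. The vector $\widetilde Z=e^{KU'\arctan s}\diag(1,g/(\rho\beta))Z$ therefore solves $\frac{d}{dt}\widetilde Z=\widetilde A\widetilde Z$ with the same replacement. The computation \eqref{e:energy} gives $\|\mathcal B_t(y,\xi)\|\le C_\e e^{(\mu+2\e)t}$ for all $y$ and $\xi$. Conversely, the constant solutions show that the exponent is nonnegative, and at any point $y_0$ as in Lemma~\ref{l:lower} there is the solution $s=0$, $Z=e^{\lambda t}z$.

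\end{document}
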